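\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\epsilon}
\newcommand{\mr}{\mu_{\mathrm{rad}}}
\newcommand{\fr}{f_{\mathrm{rad}}}

\begin{document}

\title[Domain walls in thin nematic films]{An elementary approach to domain walls in thin nematic liquid crystal films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clerc, Kowalczyk and Smyrnelis showed that the domain wall of an illuminated nematic film follows the edge of the bistable region when the forcing is weak, and crosses that region when the forcing is strong. We give a short, self-contained proof of their theorem, with the same thresholds. One weighted integration by parts yields the energy estimates in both regimes, and two explicit competitors then locate the zeros. The argument also determines the limit of the shadow domain wall exactly, as those authors expected.
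\end{abstract}

\maketitle

\section{Introduction}

When a light beam falls on a liquid crystal light valve kept just below the Fr\'eedericksz threshold, the molecules in the illuminated region tilt in one of two opposite directions. The curves along which the tilt changes sign are the domain walls. In the model studied by Clerc, Kowalczyk and Smyrnelis \cite{CKS}, the tilt at equilibrium minimizes
\begin{equation}\label{energy}
E(u)=\int_{\R^2}\frac{\ve}{2}|\nabla u|^2-\frac{1}{2\ve}\mu u^2+\frac{1}{4\ve}u^4-af_1u,\qquad u\in H^1(\R^2).
\end{equation}
Here $\ve>0$ is small and $a\geq0$ is fixed. The coefficients are $\mu(x)=\mr(|x|)$ and $f(x)=(f_1,f_2)=\fr(|x|)\frac{x}{|x|}$, where $\mr\in C^\infty(\R)$ is even, $\fr\in C^\infty(\R)$ is odd, and
\begin{equation}\label{hyp}
\begin{cases}
\mu\in L^\infty(\R^2),\quad \mr'<0\text{ on }(0,\infty),\quad \mr(\rho)=0\text{ for some }\rho>0,\\
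f\in L^1(\R^2,\R^2)\cap L^\infty(\R^2,\R^2),\quad \fr>0\text{ on }(0,\infty).
\end{cases}
\end{equation}
The bistable region $\{\mu>0\}$ is thus the disc $D:=D(0;\rho)$.

Since $\mu$ is below a negative constant outside a disc and $f\in L^2$, the direct method provides a global minimizer. For each $\ve$ we pick any one and call it $v=v_{\ve,a}$. It is a smooth solution of
\begin{equation}\label{pde}
\ve^2\Delta v+\mu v-v^3+\ve af_1=0\quad\text{in }\R^2,
\end{equation}
and $\hat v(x_1,x_2):=-v(-x_1,x_2)$ is a global minimizer too. Let $Z$ be the set of limit points of the zeros of $v$ as $\ve\to0$, and let
\begin{equation}\label{thresholds}
a_*:=\inf_{0\leq r<\rho}\frac{\sqrt2\,\mr(r)^{3/2}}{3\int_r^\rho\fr\sqrt{\mr}},
\qquad
a^*:=\sup_{0<r<\rho}\frac{|\mr'(r)|}{\sqrt2\,\fr(r)}.
\end{equation}
These are the thresholds of \cite{CKS}, written in the radial variable (cf. Lemma \ref{constants}).

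\begin{theorem}\label{main}
We have $0<a_*\leq a^*$, and $a_*=a^*=\sqrt2$ if $f=-\frac12\nabla\mu$. Moreover the following holds, all limits being in $C^2_{\mathrm{loc}}(\R^2)$ with respect to $s=(s_1,s_2)$.
\begin{itemize}
\item[(i)] If $a=0$ and $\ve\ll1$, there are exactly two global minimizers, $\pm v_{\mathrm{rad}}(|x|)$, where $v_{\mathrm{rad}}\in C^\infty(\R)$ is even and positive.
\item[(ii)] Let $0\leq a<a_*$, and replace $v$ by $\hat v$ if $v(0)<0$. Then
\begin{equation}\label{lim1}
\lim_{\ve\to0}v(x+\ve s)=\sqrt{\mu^+(x)}\quad\text{for all }x\in\R^2.
\end{equation}
If in addition $a>0$, then
\begin{equation}\label{shadow}
Z=\{x_1<0,\ |x|=\rho\}\cup\{x_1=0,\ |x_2|\geq\rho\}.
\end{equation}
\item[(iii)] If $\fr'(0)\neq0$, then $a^*<\infty$, and for $a>a^*$ we have $Z=\{x_1=0\}$ and
\begin{equation}\label{lim2}
\lim_{\ve\to0}v(x+\ve s)=\operatorname{sgn}(x_1)\sqrt{\mu^+(x)}\quad\text{whenever }x_1\neq0.
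\end{equation}
Every sequence $\ve\to0$ has a subsequence along which, for a.e. $x_2\in(-\rho,\rho)$ and any choice of zeros $\bar x_\ve=(\bar t_\ve,x_2)$ of $v$,
\begin{equation}\label{lim3}
\lim_{\ve\to0}v(\bar x_\ve+\ve s)=\sqrt{\mu(0,x_2)}\tanh\big(s_1\sqrt{\mu(0,x_2)/2}\big).
\end{equation}
\end{itemize}
\end{theorem}

This is the main result of \cite{CKS} (Theorem 1.2 there), with one improvement. The equality \eqref{shadow} for the shadow domain wall was expected in \cite{CKS}, but limit points on the half-circle $\{x_1>0,\ |x|=\rho\}$ were not ruled out. The one dimensional model is treated in \cite{CDKSV,Sourdis,SCDK}, and the vector valued one in \cite{CKS2}.

The only earlier proof we know of is the one in \cite{CKS}. It slices the energy along horizontal lines and applies to each slice the one dimensional analysis of \cite{CDKSV}. It then identifies blow-up limits by the classification of minimal solutions of the Allen--Cahn equation \cite{Savin}, shows that the zeros form smooth curves, and excludes small closed ones. None of these steps is needed here, nor is unique continuation. We quote no result about the model, and use only standard linear elliptic theory.

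The energy estimates come from the identity \eqref{identity}, which contains a free weight $h$. One choice of $h$ shows that for $a<a_*$ the Allen--Cahn energy in $D$ is $\mathcal O(\ve^{2/3})$. Another gives the same bound away from $\{x_1=0\}$ for $a>a^*$, together with a first order equation for the profile of the wall. Because the exponent $2/3$ exceeds $1/2$, a single truncation turns these bounds into uniform convergence with a rate (Lemma \ref{truncation}). That rate in turn determines the sign of $v$, also across $\partial D$, without any analysis of the boundary layer (Lemma \ref{sign}).

The tools themselves are classical. Identity \eqref{identity} is a weighted form of the completion of the square of Bogomolny \cite{Bog} and Modica--Mortola \cite{MM}; see \cite{ARW} for its use with inhomogeneities. The competitor in Lemma \ref{truncation} is taken from \cite{CKS}, and the choice of a good circle is usual in clearing-out arguments such as \cite[Proposition 4.1]{SS}. Lemma \ref{sign} combines hole filling \cite{Widman} with the substitution of Lassoued and Mironescu \cite{LM}, which Sourdis \cite{Sourdis} applied to the one dimensional model. Lemma \ref{bound} sharpens \cite[Lemma 2.3]{CKS} by means of a Keller--Osserman barrier \cite{Keller,Osserman}, and part (i) rests on convexity with respect to $u^2$, as in \cite{BBL}.

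\section{General properties of minimizers}

From now on $\ve$ is sufficiently small, and $C$ denotes positive constants independent of $\ve$. We write
\[
m=\sqrt{\mu^+},\qquad \sigma=\operatorname{sgn}x_1,\qquad \delta=\ve^{1/100},\qquad
e(u)=\frac\ve2|\nabla u|^2+\frac{(\mu-u^2)^2}{4\ve}.
\]

\begin{lemma}\label{bound}
There are constants $C$ and $L$ such that
\begin{equation}\label{apriori}
v^2\leq\mu^++C\ve^{2/3},\qquad|\nabla v|\leq L/\ve\qquad\text{in }\R^2.
\end{equation}
For $x$ in a bounded set, the functions $s\mapsto v(x+\ve s)$ are precompact in $C^2_{\mathrm{loc}}(\R^2)$.
\end{lemma}

\begin{proof}
Fix $x_0$, and set $\ell=\ve^{2/3}$, $K=1+\operatorname{Lip}(\mu^+)+a\|f\|_\infty$ and $z=v^2-\mu^+(x_0)-K\ell$. At points of $D(x_0;\ell)$ where $z>0$ we have $v^2>\ell$. Hence $\ve|v|\leq\ell v^2$ there, and \eqref{pde} gives
\[
\frac{\ve^2}2\Delta z\geq v^2(v^2-\mu)-\ve a\|f\|_\infty|v|\geq v^2z\geq z^2.
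\]
The function $b=12\ve^2\ell^2(\ell^2-|x-x_0|^2)^{-2}$ satisfies $\frac{\ve^2}2\Delta b\leq b^2$ in this disc and blows up on its boundary. So $z-b$ cannot have a positive maximum, and $z(x_0)\leq b(x_0)=12\ve^{2/3}$. In particular $v$ is uniformly bounded. The other assertions follow from interior elliptic estimates for $v(x+\ve s)$.
\end{proof}

The next lemma gives a matching lower bound for $|v|$ wherever the energy is small.

\begin{lemma}\label{truncation}
Let $r=\ve^{3/5}$ and $K>0$. For $\ve<\ve_0(K)$ and every $x_0\in\R^2$,
\[
\int_{D\cap D(x_0;2r)}e(v)\leq K\ve^{2/3}\quad\Longrightarrow\quad\big||v(x_0)|-m(x_0)\big|\leq5\delta.
\]
\end{lemma}

\begin{proof}
If the conclusion fails, then by \eqref{apriori} we have $|v(x_0)|<c-2\delta$, where $c:=m(x_0)-3\delta$. Since $m$ is $\frac12$-H\"older continuous and $\sqrt r\ll\delta$, we have $m\geq c+2\delta$ on $D(x_0;2r)$. In particular this disc lies in $D$. Over a distance $\ell:=\ve\delta/L\ll r$, the function $v$ varies by at most $\delta$.

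Suppose that every circle $|x-x_0|=t$, $r<t<2r$, has a point where $|v|\leq c$. Then each of them contains an arc of length $\ell$ on which $\mu-v^2\geq\delta^2$, and
\[
K\ve^{2/3}\geq\frac{r\ell\delta^4}{4\ve}=\frac{\ve^{0.65}}{4L},
\]
which is false for small $\ve$. So one of these circles bounds a disc $B$ with $\pm v>c$ on $\partial B$, for one choice of the sign.

With that sign, let $u=\pm\max(|v|,c)$ in $B$ and $u=v$ elsewhere, so that $u\in H^1(\R^2)$. In $B$ we have $e(u)=e(v)$ a.e. on $\{|v|\geq c\}$. On $\{|v|<c\}$ we have $e(v)-e(u)\geq(c^2-v^2)^2/(4\ve)$, because $c^2\leq\mu$. Since $c^2-v^2\geq\delta^2$ on $D(x_0;\ell)$, and the forcing term changes by at most $Cr^2$,
\[
E(v)-E(u)\geq\frac{\pi\ell^2\delta^4}{4\ve}-Cr^2=\frac{\pi}{4L^2}\,\ve^{1.06}-C\ve^{1.2}>0.
\]
This contradicts the minimality of $v$.
\end{proof}

We now show that if $v$ nearly has the sign of $f_1$, then it has that sign.

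\begin{lemma}\label{sign}
Let $a>0$, and let $\Omega\subset\{x_1\neq0\}$ be an open set on which $\sigma v\geq-11\delta$ for all small $\ve$. Then on each compact subset of $\Omega$ we have $\sigma v>0$ for all small $\ve$.
\end{lemma}

\begin{proof}
By a covering argument and the symmetry $v\mapsto\hat v$, it suffices to take concentric discs $B_r$ of radius $r$, with $\overline{B_{4R}}\subset\Omega\cap\{x_1>0\}$, and to prove that $v>0$ in $B_R$. On $B_{4R}$, the function $f_1$ has a positive lower bound and $w:=\max(-v,0)\leq11\delta$.

Let $d=\ve/\delta$ and $3R\leq r\leq4R-d$. Let $\zeta$ equal $-1$ in $B_r$, equal $1$ outside $B_{r+d}$, and be affine in the radius in between. We compare $v$ with $u=v^+-\zeta w$. Testing \eqref{pde} with $(\zeta^2-1)w$ gives
\[
\ve^2\int\nabla w\cdot\nabla\big((\zeta^2-1)w\big)=\int(\mu w^2-w^4-\ve af_1w)(\zeta^2-1).
\]
As $|\nabla(\zeta w)|^2-|\nabla w|^2=w^2|\nabla\zeta|^2+\nabla w\cdot\nabla((\zeta^2-1)w)$, it follows that
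\[
0\leq E(u)-E(v)=\int\frac\ve2w^2|\nabla\zeta|^2+\frac{w^4(1-\zeta^2)^2}{4\ve}-\frac a2f_1w(1-\zeta)^2.
\]
The first two terms vanish outside $B_{r+d}\setminus B_r$ and are at most $C\delta^3w/\ve$. Thus $J(r):=\int_{B_r}w$ satisfies
\[
J(r)\leq\frac{C\delta^3}{\ve}\big(J(r+d)-J(r)\big),\qquad\text{that is,}\qquad J(r+d)\geq\Big(1+\frac{\ve}{C\delta^3}\Big)J(r).
\]
After $\lfloor R\delta/\ve\rfloor$ iterations we find $J(3R)\leq C\exp(-1/(C\delta^2))$, which is smaller than any power of $\ve$. For $x\in\overline{B_{2R}}$ we have $w\geq w(x)/2$ within distance $\ve w(x)/(2L)$ of $x$, whence $\ve^2w(x)^3\leq CJ(3R)$. Therefore $v\geq-\ve^2$ on $\overline{B_{2R}}$.

Suppose that $v(x_0)\leq0$ for some $x_0\in B_R$. The function $v+\ve|x-x_0|^2$ is positive on $\partial B_{2R}$, so it has a nonpositive minimum at some $y\in B_{2R}$. At $y$ we have $|v|\leq\ve^2$ and $\Delta v\geq-4\ve$. Then \eqref{pde} gives $\ve af_1(y)\leq C\ve^2$, a contradiction.
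\end{proof}

The last lemma of this section is used only to prevent the zeros $\bar x_\ve$ in \eqref{lim3} from escaping to infinity.

\begin{lemma}\label{far}
If $a>0$, then $v$ has no zeros in $\{|x|\geq2\rho,\ |x_2|\leq\rho\}$.
\end{lemma}

\begin{proof}
We use polar coordinates $(r,\theta)$, and set $R=2\rho$ and $c=|\mr(3\rho/2)|^{1/2}$. On the annulus $|r-R|\leq\rho/2$ let $b=-\ve af_1/\mu$. There $z=v-b$ tends to $0$ uniformly, and $\ve^2\Delta z=(|\mu|+v^2+vb+b^2)z+\mathcal O(\ve^3)$. A positive maximum of $\pm z-(r-R)^2$ is therefore interior, and $c^2|z|\leq C\ve^2$ at such a point. Hence
\begin{equation}\label{circle}
v=2\beta\ve\cos\theta+\mathcal O(\ve^2)\quad\text{on }\{r=R\},\qquad\beta:=\frac{a\fr(R)}{2|\mr(R)|}>0.
\end{equation}

In $\{r>R\}$ the map $t\mapsto\mu t-t^3$ is decreasing, so the comparison principle applies to functions vanishing at infinity. The minimizer is such a function, being Lipschitz and in $L^2$. Let $\phi(r)>0$ be the decaying solution of $\ve^2\Delta\phi+\mu\phi=0$ in $\{r>R\}$ with $\phi(R)=\beta\ve$. Comparison with the supersolution $\phi(r_0)\exp(-c(r-r_0)/\ve)$ on $\{r>r_0\}$, for each $r_0\geq R$, gives $\phi'\leq-c\phi/\ve$. In particular $r\phi\leq C\ve$. The difference $y=v-\hat v$ solves $\ve^2\Delta y=(|\mu|+v^2+v\hat v+\hat v^2)y$ and is $\mathcal O(\ve^2)$ on $\{r=R\}$, so $|y|\leq\phi$. On $\{x_1=0\}$ this reads $|v|\leq\phi/2$.

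Let $k=(1+R/r)\cos\theta-\frac12$. By the last bound and \eqref{circle}, $k\phi\leq v$ on the boundary of $\{r>R,\ x_1>0\}$. Inside this set $f_1>0$ and
\[
\ve^2\Delta(k\phi)+\mu k\phi=\frac{\ve^2\cos\theta}{r^2}(-2R\phi'-\phi)\geq\frac{cR\ve}{r^2}\,\phi\cos\theta\geq8\phi^3\cos\theta\geq(k\phi)^3.
\]
So $k\phi$ is a subsolution of \eqref{pde}, and $v\geq k\phi>0$ where $r\geq R$ and $\cos\theta\geq\frac12$. The same holds for $\hat v$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main} (i)]
For small $\ve$ we have $E(\mu^+/\sqrt{\mu(0)})<0$, so $v\not\equiv0$. The function $|v|$ is also a minimizer, hence a solution, and it is positive by the strong maximum principle. Thus $v$ has a constant sign. If $v$ and $w$ are positive minimizers, then $u=\sqrt{(v^2+w^2)/2}$ satisfies $|\nabla u|^2\leq\frac12(|\nabla v|^2+|\nabla w|^2)$, and so
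\[
E(u)\leq\frac{E(v)+E(w)}2-\frac1{16\ve}\int_{\R^2}(v^2-w^2)^2.
\]
Hence $v=w$. Being unique, the positive minimizer is invariant under rotations, and $v_{\mathrm{rad}}(t)=v(t,0)$ is smooth and even.
\end{proof}

For (ii) and (iii) we need three lemmas. The first concerns the thresholds.

\begin{lemma}\label{constants}
The function $H(r)=\frac3{\sqrt2}\,\mr(r)^{-3/2}\int_r^\rho\fr\sqrt{\mr}$ extends to a smooth positive function on $[0,\rho]$, and $0<a_*=1/\max H\leq a^*$. If $\fr'(0)\neq0$, then $\inf_{(0,\rho)}\fr(r)/r>0$ and $a^*<\infty$. If $f=-\frac12\nabla\mu$, then $a_*=a^*=\sqrt2$. Finally, $a_*$ and $a^*$ agree with the constants defined in \cite[Lemma 3.2]{CKS}.
\end{lemma}

\begin{proof}
Write $\mr(r)=(\rho-r)b(r)$, with $b$ smooth and positive on $[0,\rho]$. Then
\[
H(r)=\frac{3}{\sqrt2\,b(r)^{3/2}}\int_0^1\sqrt\tau\,\big(\fr\sqrt b\big)\big(\rho-\tau(\rho-r)\big)\dd\tau
\]
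is smooth and positive. For $0\leq r_1<r_2\leq\rho$, the quotient
\[
M(r_1,r_2)=\frac{\sqrt2\big(\mr(r_1)^{3/2}-\mr(r_2)^{3/2}\big)}{3\int_{r_1}^{r_2}\fr\sqrt{\mr}}
\]
is the mean of $g=|\mr'|/(\sqrt2\fr)$ over $(r_1,r_2)$ with weight $\fr\sqrt{\mr}$. Hence $a_*=\inf_rM(r,\rho)\leq\sup M=\sup g=a^*$. In \cite{CKS} the thresholds are defined through integrals of $|f_1|\sqrt\mu$ along horizontal segments. The substitution $r=|x|$ turns those definitions into $\inf_rM(r,\rho)$ and $\sup M$.

If $\fr'(0)\neq0$, then $\fr(r)\geq r/C$ on $[0,\rho]$. Since $|\mr'(r)|\leq Cr$, the function $g$ is bounded. If $f=-\frac12\nabla\mu$, then $g\equiv\sqrt2$.
\end{proof}

We work with the renormalized energy of the bistable region, and complete the square in the direction $\mathbf e_1=(1,0)$:
\[
\mathcal E(u):=\int_De(u)-af_1u,\qquad
q(u):=\frac\ve2\Big|\nabla u-\frac{\mu-u^2}{\sqrt2\,\ve}\,\mathbf e_1\Big|^2=e(u)-\frac{(\mu-u^2)\,\partial_1u}{\sqrt2}.
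\]

\begin{lemma}
For Lipschitz functions $h$ and $u$ on $\overline D$,
\begin{equation}\label{identity}
\mathcal E(u)=\int_D\Big[(1-h)\,e(u)+h\,q(u)-A(x,u)\Big]-\frac1{3\sqrt2\,\rho}\int_{\partial D}x_1hu^3,
\end{equation}
where
\[
A(x,t)=\Big(af_1+\frac{h\,\partial_1\mu}{\sqrt2}\Big)t+\frac{\partial_1h}{\sqrt2}\Big(\mu t-\frac{t^3}3\Big).
\]
For fixed $h$ and $u=v$, the boundary term is $\mathcal O(\ve)$.
\end{lemma}

\begin{proof}
We have $\frac1{\sqrt2}\partial_1\big[h(\mu u-u^3/3)\big]=h\big(e(u)-q(u)\big)+A(x,u)-af_1u$. Integrate over $D$, and recall that $\mu=0$ and $|v|\leq C\ve^{1/3}$ on $\partial D$.
\end{proof}

As test functions we use straight walls along $\{x_1=p\}$, which either bisect $D$ or miss it:
\[
\psi_p=m\tanh z,\qquad z=\frac{m\,(x_1-p)}{\sqrt2\,\ve},\qquad p\in\{0,-2\rho\}.
\]
Since $\psi_p$ is a smooth function of $\mu^+$ and $x_1$, it is Lipschitz. It vanishes outside $D$.

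\begin{lemma}\label{upper}
For $p\in\{0,-2\rho\}$ we have $\mathcal E(v)\leq\mathcal E(\psi_p)+C\ve^{2/3}$ and
\begin{equation}\label{test}
\int_Dq(\psi_p)+(x_1-p)^2e(\psi_p)+\big|\psi_p-m\operatorname{sgn}(x_1-p)\big|\leq C\ve^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
From $E(v)\leq E(\psi_p)$ we get
\[
\mathcal E(v)\leq\mathcal E(\psi_p)+\int_{\R^2\setminus D}\Big(a|f||v|-\frac{|\mu|v^2}{2\ve}\Big).
\]
The integrand is at most $C\ve^{1/3}|f|$ by \eqref{apriori}, and at most $\ve a^2|f|^2/(2|\mu|)$. It is therefore at most the geometric mean $C\ve^{2/3}|f|^{3/2}|\mu|^{-1/2}$. By \eqref{hyp} the function $|f|^{3/2}|\mu|^{-1/2}$ is integrable, and the first claim follows.

In $D$ we compute
\[
\nabla\psi_p=\frac{\mu-\psi_p^2}{\sqrt2\,\ve}\,\mathbf e_1+\frac{\tanh z+z\cosh^{-2}z}{2m}\,\nabla\mu.
\]
As $|\tanh z+z\cosh^{-2}z|\leq2\min(1,|z|)$, this gives $q(\psi_p)\leq C\ve\min(\mu^{-1},\ve^{-2})$. Next, $e(\psi_p)\leq2q(\psi_p)+(\mu-\psi_p^2)^2/\ve$, and
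\[
|x_1-p|(\mu-\psi_p^2)=\sqrt2\,\ve m|z|\cosh^{-2}z\leq C\ve.
\]
Lastly, $m(1-\tanh|z|)\leq C\min(1,\ve/|x_1-p|)$. Since $\mr'(\rho)\neq0$, the integral in \eqref{test} is $\mathcal O(\ve|\ln\ve|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
We choose $h=aH(|x|)$, so that $0\leq h\leq a/a_*=:1-2\kappa$ with $\kappa>0$. By the definition of $H$ we have $\partial_1(h\mu^{3/2})=-\frac{3}{\sqrt2}af_1\sqrt\mu$, that is, $af_1+h\,\partial_1\mu/\sqrt2=-\frac{\sqrt2}3\mu\,\partial_1h$. Consequently
\[
A(x,v)=\frac{\partial_1h}{3\sqrt2}\,v(\mu-v^2)\leq C|\mu-v^2|\leq\kappa\,e(v)+C\ve,
\]
and \eqref{identity} yields $\mathcal E(v)\geq\kappa\int_De(v)-C\ve$. On the other hand $\mathcal E(\psi_{-2\rho})\leq C\ve^{2/3}$ by \eqref{test}, because $x_1+2\rho\geq\rho$ in $D$ and $\int_Df_1m=0$. By Lemma \ref{upper},
\[
\int_De(v)\leq C\ve^{2/3}.
\]

Lemma \ref{truncation} now gives $||v|-m|\leq5\delta$ in $\R^2$. So $v$ does not vanish in the disc $\{m>5\delta\}$, and it is positive there because $v(0)\geq0$. Outside this disc $|v|+m\leq11\delta$ by \eqref{apriori}. Hence
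\begin{equation}\label{unif1}
|v-m|\leq11\delta\quad\text{in }\R^2.
\end{equation}
Together with the compactness in Lemma \ref{bound}, this proves \eqref{lim1}.

Let $a>0$, $\Omega_+=D\cup\{x_1>0\}$ and $\Omega_-=\{x_1<0,\ |x|>\rho\}$. By \eqref{unif1}, Lemma \ref{sign} applies in $\{x_1>0\}$ and in $\Omega_-$. Using also \eqref{unif1} in $D$, we see that $\pm v>0$ on each compact subset of $\Omega_\pm$ for small $\ve$. Thus $Z$ lies in the complement of $\Omega_+\cup\Omega_-$, which is the right hand side of \eqref{shadow}. Conversely, any disc centered on that set meets both $\Omega_+$ and $\Omega_-$, so it contains a zero of $v$ for all small $\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
This time we choose $h=1-\kappa x_1^2$. By Lemma \ref{constants} we can fix $\kappa>0$ so small that $h\geq\frac12$ in $D$ and, for all $t\in\R$ and all $x\in D$ with $x_1\neq0$,
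\begin{align*}
\frac{\partial_tA(x,t)}{x_1}&=\frac{a\fr(|x|)+h\,\mr'(|x|)/\sqrt2}{|x|}-\sqrt2\,\kappa(\mu-t^2)\\
&\geq(a-a^*)\frac{\fr(|x|)}{|x|}-\sqrt2\,\kappa\mu(0)\geq\kappa.
\end{align*}
So on bounded intervals $t\mapsto A(x,\sigma t)$ has slope between $\kappa|x_1|$ and $C$, and
\[
A(x,\sigma m)-A(x,v)\geq\kappa|x_1|(m-\sigma v)^+-C(|v|-m)^+.
\]
By \eqref{apriori} we have $(|v|-m)^+\leq C\ve^{2/3}/m$, and $1/m$ is integrable in $D$. Moreover, Lemma \ref{upper} and \eqref{identity} with $u=\psi_0$ give $\mathcal E(v)\leq-\int_DA(x,\sigma m)+C\ve^{2/3}$. Inserting these bounds in \eqref{identity} with $u=v$, we obtain
\begin{equation}\label{key}
\int_Dx_1^2\,e(v)+|x_1|(m-\sigma v)^++q(v)\leq C\ve^{2/3}.
\end{equation}
The three terms control the modulus of $v$, its sign, and the profile of the wall.

Fix $\gamma\in(0,\rho)$. The first term and Lemma \ref{truncation} give $||v|-m|\leq5\delta$ on $\{|x_1|\geq\gamma\}$. Hence $\sigma v$ has a constant sign on each of the two convex sets $\{m>5\delta,\ \pm x_1\geq\gamma\}$. This sign is positive, since otherwise the integral of the second term would not tend to $0$. As in (ii), we conclude that
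\[
|v-\sigma m|\leq11\delta\quad\text{on }\{|x_1|\geq\gamma\}.
\]
Since $\gamma$ is arbitrary, \eqref{lim2} follows from Lemma \ref{bound}. By Lemma \ref{sign}, $\sigma v>0$ on each compact subset of $\{x_1\neq0\}$ for small $\ve$, and therefore $Z=\{x_1=0\}$.

It remains to prove \eqref{lim3}. Set
\[
Q_\ve(x_2)=\frac1\ve\int_{\{y\in D:\ |y_2-x_2|<\sqrt\ve\}}q(v)\dd y.
\]
By Fubini's theorem and \eqref{key}, $\int_\R Q_\ve\leq C\ve^{1/6}$. So every sequence $\ve\to0$ has a subsequence along which $Q_\ve(x_2)\to0$ for a.e. $x_2\in(-\rho,\rho)$. Fix such an $x_2$, and zeros $\bar x_\ve=(\bar t_\ve,x_2)$ of $v$. They are bounded by Lemma \ref{far}, and $Z=\{x_1=0\}$ forces $\bar t_\ve\to0$. For every $S>0$ and small $\ve$, the function $V_\ve(s)=v(\bar x_\ve+\ve s)$ satisfies
\[
\frac12\int_{|s|<S}\Big|\nabla V_\ve-\frac{\mu(\bar x_\ve+\ve s)-V_\ve^2}{\sqrt2}\,\mathbf e_1\Big|^2\dd s\leq Q_\ve(x_2)\longrightarrow0.
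\]
Any $C^2_{\mathrm{loc}}$ limit point $V$ of $V_\ve$ therefore solves
\[
\partial_2V=0,\qquad\sqrt2\,\partial_1V=\mu(0,x_2)-V^2,\qquad V(0)=0.
\]
The only solution is the right hand side of \eqref{lim3}. Since the functions $V_\ve$ are precompact by Lemma \ref{bound}, they converge to it.
\end{proof}

\end{document}
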